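\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cupdot}{\mathbin{\dot{\cup}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
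\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Direct-sum decompositions of Polish modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a countable ring. Herzog, Paolini and Shelah proved that a Polish
$R$-module which is a direct sum of countable modules has the form
$B\oplus M^\omega$, with $B$ and $M$ countable and $M$ $\Sigma$-algebraically
compact. We strengthen this in two ways. First, for \emph{every} direct-sum
decomposition of a Polish module $A$ we obtain $A\cong B\oplus M^\omega$, where
$B$ is the sum of countably many of the summands and $M$ is as before. Second, we
prove a dichotomy which assumes no decomposition: either $A$ has the above form
with $B$ countable, or countable systems of linear equations over one countable
submodule define continuum many cosets of one subgroup. In particular, $A$ is a
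direct sum of countable modules as soon as each countable subset lies in a direct
summand of size less than the continuum. The underlying descending chain
criterion holds over all rings and without separability. As applications, we
determine the Polish rings with a free Polish module of uncountable rank, and we
settle the Polish Direct Summand Conjecture of Paolini and Shelah: its first part
is true and its other two parts are false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A complete group topology allows one to form infinite sums, and this is hard to
reconcile with the finite supports of a direct sum. Thus an uncountable free
abelian group has no Polish group topology, by theorems of Dudley~\cite{Dudley}
and Solecki~\cite{Solecki}. Corson~\cite[Theorem~D]{Corson} extended Dudley's
automatic continuity theorem to strongly $\aleph_1$-free abelian groups. In their
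work on graph products, Paolini and Shelah~\cite[Theorem~5]{PS} showed that in any
direct-sum decomposition of a Polish abelian group, all but countably many
summands are sums of a divisible group and a bounded group, with a common bound.
Frisch and Shinko~\cite[Proposition~2.1]{FS} showed that a uniformly analytic
decomposition has only countably many nonzero summands.

In module theory the same conflict appears when a direct product is decomposed as
a direct sum. Chase~\cite{Chase60,Chase62} extracted descending chain conditions
from such decompositions, and Zimmermann-Huisgen~\cite{ZH} used his method to
characterize the $\Sigma$-algebraically compact modules. These are the modules
with the descending chain condition (DCC) on pp-definable subgroups.

The work closest to ours is that of Herzog, Paolini and Shelah~\cite{HPS}. Over a
countable ring, they call a decomposition into countable summands a
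\textbf{Kaplansky decomposition}. Their main theorem~\cite[Theorem~1.3]{HPS} says
that, given a Kaplansky decomposition of a Polish module, one can discard
countably many summands so that the rest is isomorphic to $M^\omega$ for a
countable $\Sigma$-algebraically compact $M$. This leaves two questions. What
happens when the summands are not countable? And how does one recognize that a
Polish module has a Kaplansky decomposition in the first place? We answer both.

Call an $R$-module \emph{complete} if it is equipped with a completely metrizable
group topology in which every map $x\mapsto rx$ is continuous, and \emph{Polish}
if this topology is also separable. Our first result is a DCC criterion.

\begin{theorem}\label{thm:dcc}
Let $\kappa$ be an infinite cardinal, $R$ a ring with $|R|\leq\kappa$, and $A$ a
complete $R$-module of density at most $\kappa$. For every decomposition
$A=\bigoplus_{i\in I}A_i$ there is a partition $I=I_1\cupdot I_2$ with
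$|I_1|\leq\kappa$ such that, writing
\begin{equation}\label{eq:BU}
B=\bigoplus_{i\in I_1}A_i,\qquad U=\bigoplus_{i\in I_2}A_i,
\end{equation}
$B$ is an elementary submodule of $A$, $U$ is $\Sigma$-algebraically compact, and
every pp-pair has index $1$ or index greater than $\kappa$ in $U$.
\end{theorem}

The criterion of~\cite[Theorem~1.1]{HPS} is the case in which the ring is
countable, the module is separable and the summands are countable.

For a $\Sigma$-algebraically compact module $U$, let $\cC=\Cl(U)$ be the
associated closed subset of the Ziegler spectrum, and let $M_\cC$ be the direct
sum of its points. Over a countable ring, $M_\cC$ is countable and
$\Sigma$-algebraically compact. Put $\cont=2^{\aleph_0}$. The next theorem answers
the first question.

\begin{theorem}\label{thm:arbitrary}
Let $R$ be countable and let $A=\bigoplus_{i\in I}A_i$ be any decomposition of a
Polish $R$-module. There is a partition $I=I_1\cupdot I_2$ with $I_1$ countable
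such that, with $B$ and $U$ as in~\eqref{eq:BU} and $\cC=\Cl(U)$:
\begin{enumerate}[(1)]
\item $B$ is an elementary submodule of $A$ and $U$ is $\Sigma$-algebraically
compact;
\item $A\cong B\oplus(M_\cC)^\omega$, and $(M_\cC)^\omega\cong(M_\cC)^{(\cont)}$;
\item if $|A_i|<\cont$ for all $i$, then $U\cong(M_\cC)^\omega$, and $\cC$ depends
only on the abstract module $A$.
\end{enumerate}
\end{theorem}

For countable summands this gives back the main theorem of~\cite{HPS}; see
Remark~\ref{rem:recover}. The proof there counts indecomposable summands by
comparing indices in $A$ with the size of $B$. No such comparison is available
when $|B|=\cont$. We show instead that a generic homomorphism $M_\cC\to A$ is a
pure embedding.

Our main result answers the second question. A subgroup of $A^n$ is a
\emph{$\sigma$-pp subgroup} if it is defined by an existentially quantified
\emph{countable} system of homogeneous linear equations. Allowing constants from a
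submodule $D$ gives the sets which are \emph{$\sigma$-pp-definable over $D$}. A
submodule $C\leq A$ is \emph{$\aleph_1$-pure} if every countable system of linear
equations with constants in $C$ which is solvable in $A$ is solvable in $C$. We
say that $A$ has the \textbf{almost DCC} if, for every $n$ and every chain
$G_0\supseteq G_1\supseteq\cdots$ of $\sigma$-pp subgroups of $A^n$, the
intersection $\bigcap_kG_k$ has countable index in some $G_m$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $R$ be countable. The following are equivalent for a Polish $R$-module $A$:
\begin{enumerate}[(1)]
\item $A\cong B\oplus M^\omega$, with $B$ and $M$ countable and $M$
$\Sigma$-algebraically compact;
\item $A$ has a Kaplansky decomposition;
\item $A$ is a direct summand of a direct sum of modules of size less than
$\cont$;
\item every countable subset of $A$ lies in a direct summand of size less than
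$\cont$;
\item every countable subset of $A$ lies in an $\aleph_1$-pure submodule of size
less than~$\cont$;
\item for every countable $D\subseteq A$, the group of automorphisms of $A$ fixing
$D$ pointwise has fewer than $\cont$ orbits on $A$;
\item $A$ has the almost DCC.
\end{enumerate}
These conditions fail if and only if the following holds:
\begin{itemize}
\item[$(*)$] there are a countable submodule $D\leq A$, a $\sigma$-pp subgroup
$H\leq A$ and a Cantor set $X\subseteq A$ such that the cosets $x+H$, for
$x\in X$, are pairwise distinct and $\sigma$-pp-definable over $D$.
\end{itemize}
\end{theorem}

The equivalence (1)$\Leftrightarrow$(2) is the theorem of~\cite{HPS}. None of
(4)--(7) supplies a decomposition of the whole module, and the main task is to
construct one. The topology is essential for this: there are, in ZFC, non-free
abelian groups in which every countable subset lies in a countable free direct
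summand~\cite[Chapter~VIII]{EM}, and these satisfy (4) but not (2).

The examples of Subsection~\ref{sec:examples} mark the limits of these results. In
Theorem~\ref{thm:main}, ``direct summand'' in (3) cannot be weakened to ``pure
submodule'', and ordinary pp-formulae do not suffice in (7). The size bound in
Theorem~\ref{thm:arbitrary}(3) cannot be dropped, and
Theorem~\ref{thm:arbitrary}(2) fails over $\mathbb C[t]$.

We give two applications. The first extends the characterization
of~\cite[Theorem~1.4]{HPS} from countable discrete rings to all Polish rings, for
instance separable Banach algebras and metrizable profinite rings.

\begin{theorem}\label{thm:free}
The following are equivalent for a Polish topological ring $R$:
\begin{enumerate}[(1)]
\item some free $R$-module $A$ of uncountable rank has a Polish group topology for
which the action $R\times A\to A$ is continuous;
\item $R$ is left perfect and right coherent;
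\item $R^\omega\cong R^{(\cont)}$ as left $R$-modules.
\end{enumerate}
\end{theorem}

The second concerns the Polish Direct Summand Conjecture of Paolini and
Shelah~\cite[Conjecture~13]{PS}, on Polish groups which need not be abelian. Its
first part is statement (1) below. Its third part predicts that if $G_1\times G_2$
admits a Polish group topology, then $G_1$ is the product of a group admitting one
and a direct sum of copies of $\Q$ and of finite cyclic groups. Its second part is
the special case in which $G_2$ is itself such a direct sum. Statement (2) refutes
both. We know of no earlier solution.

\begin{theorem}\label{thm:groups}
\leavevmode
\begin{enumerate}[(1)]
\item Let $V$ be $\Q$ or $\Z/p^k\Z$, with $p$ prime and $k\geq1$. If a Polish
group has a direct factor isomorphic to $V^{(\lambda)}$ with $\lambda$
uncountable, then it has one isomorphic to $V^{(\cont)}$.
\item For every prime $p$ there is a compact metrizable group which decomposes
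abstractly as $G_1\times G_2$, where $G_2$ is an elementary abelian $p$-group,
while $G_1$ has no nontrivial abelian direct factor and no Polish group topology.
\end{enumerate}
\end{theorem}

\noindent\emph{Conventions.} Rings have an identity $1\neq0$, and modules are
unital left modules. The ring $R$ is arbitrary unless it is said to be countable.
Homomorphisms, automorphisms and decompositions are algebraic, with no continuity
assumed. Direct powers are written $M^I$ and direct sums of copies $M^{(I)}$.

\section{Preliminaries: modules and Baire category}

\subsection{Positive-primitive formulae}

A \emph{$\sigma$-pp-formula} is an expression
\begin{equation}\label{eq:spp}
\varphi(\bfu)=\exists v_0v_1\ldots\ \bigwedge_{k<\omega}E_k(\bfu,v_0,v_1,\ldots),
\end{equation}
where $\bfu$ is a finite tuple of variables and each $E_k$ is a homogeneous
$R$-linear equation involving finitely many variables. If there are only finitely
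many equations and variables, it is a \emph{pp-formula}. The subgroups
$\varphi(N)\leq N^{|\bfu|}$ are the matrix subgroups of
Zimmermann~\cite{Zimmermann} given by countable matrices.

Homomorphisms preserve $\sigma$-pp-formulae. Applying this to the inclusions and
projections of a direct sum gives
$\varphi(\bigoplus_iN_i)=\bigoplus_i\varphi(N_i)$. The $\sigma$-pp subgroups, and
likewise the sets $\sigma$-pp-definable over a fixed submodule, are closed under
coordinate projections and countable intersections. For the latter, take the union
of the systems after making their bound variables disjoint.

A \emph{pp-pair} $\varphi/\psi$ consists of pp-formulae such that $\psi$ implies
$\varphi$ in all modules. Its \emph{index} in $N$ is $[\varphi(N):\psi(N)]$, and
it \emph{vanishes} on $N$ if this is $1$. Following~\cite{HPS}, a module is
\emph{Polish unlimited} if each of these indices is $1$ or uncountable. We write
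$\tp^+(N,\bfa)$ for the set of pp-formulae satisfied by $\bfa$ in $N$.

A homomorphism $f\colon N\to N'$ is a \emph{pure embedding} if
$f(\bfa)\in\psi(N')$ implies $\bfa\in\psi(N)$ for all tuples $\bfa$ and
pp-formulae $\psi$. If $B\leq A$ is pure, then $\varphi(A)\to\varphi(A/B)$ is onto
for every pp-formula $\varphi$. A module is \emph{pure-injective} if every pure
embedding out of it splits.

\begin{fact}[{Baur--Monk, Sabbagh; see \cite[Chapter~2]{Prest1}}]\label{fact:elem}
A pure submodule $B\leq A$ is elementary if the indices of each pp-pair in $B$ and
in $A$ are equal or are both infinite.
\end{fact}

\subsection{Algebraic compactness}

A module $U$ is \emph{$\Sigma$-algebraically compact} if $U^{(I)}$ is
pure-injective for every set $I$. Let $\Cl(U)$ be the set of isomorphism types of
indecomposable pure-injective modules $V$ such that every pp-pair vanishing on $U$
vanishes on $V$. For $\cC=\Cl(U)$ put $M_\cC=\bigoplus_{V\in\cC}V$.

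\begin{fact}\label{fact:sigma}
Let $U$ be an $R$-module.
\begin{enumerate}[(1)]
\item $U$ is $\Sigma$-algebraically compact if and only if the pp-definable
subgroups of $U$ satisfy the DCC. In that case so do those of each $U^n$
\cite[\S4.4.2]{Prest2}.
\item A $\Sigma$-algebraically compact module is a direct sum of indecomposable
pure-injective modules \cite{Garavaglia}.
\item If $R$ is countable and $U$ is $\Sigma$-algebraically compact, then $\Cl(U)$
is countable and its members are countable \cite[Lemma~2.8]{HPS}.
\item If $U$ is pure-injective and $\tp^+(N,\bfa)\subseteq\tp^+(U,\bfb)$, then
some homomorphism $N\to U$ takes $\bfa$ to $\bfb$ \cite[Corollary~3.3]{Ziegler}.
\end{enumerate}
\end{fact}

Let $U$ be $\Sigma$-algebraically compact and $\cC=\Cl(U)$. By (2), $U$ is a
direct sum of copies of members of $\cC$. Hence the same pp-pairs vanish on $U$
and on $M_\cC$, so that $M_\cC$ is $\Sigma$-algebraically compact and
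$\Cl(M_\cC)=\cC$. It also follows that
\begin{equation}\label{eq:absorb}
U\oplus(M_\cC)^{(\cont)}\cong(M_\cC)^{(\cont)}\qquad\text{if }|U|\leq\cont.
\end{equation}
Finally, each set $\tp^+(N,\bfa)$ is closed under conjunction. By (1), it contains
a formula $\varphi$ with $\varphi(U)\subseteq\theta(U)$ for all
$\theta\in\tp^+(N,\bfa)$. We say that $\varphi$ \emph{generates} this type in $U$.

\subsection{Complete groups and category}

\begin{fact}[{\cite{Klee}, \cite[Chapter~IX, \S3.1]{Bourbaki}}]\label{fact:complete}
A completely metrizable abelian group has a compatible complete invariant metric,
and its quotients by closed subgroups are completely metrizable.
\end{fact}

Analytic subsets of Polish spaces have the Baire property. They are closed under
countable unions, countable intersections, and continuous images and
preimages~\cite[14.4, 21.6]{Kechris}. Note also that if $D$ is dense in an abelian
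topological group $G$ and $W$ is a neighborhood of $0$, then $G=D+W$.

\begin{fact}[{\cite[9.9, 8.41, 19.1]{Kechris}}]\label{fact:baire}
Let $G$ be a Polish abelian group and $Y$ a nonempty Polish space without isolated
points.
\begin{enumerate}[(1)]
\item (Pettis) If $Z\subseteq G$ is analytic and nonmeager, then $Z-Z$ is a
neighborhood of $0$. Hence an analytic subgroup of $G$ is open if its index is
countable, and meager otherwise.
\item (Kuratowski--Ulam) An analytic subset of $Y^2$ whose vertical sections are
meager is meager.
\item (Mycielski) If $Y_k\subseteq Y^k$ is comeager for each $k\geq1$, there is a
Cantor set $P\subseteq Y$ such that every $k$-tuple of distinct points of $P$ lies
in $Y_k$, for all $k$.
\end{enumerate}
\end{fact}

\section{The infinitary model theory of Polish modules}

\subsection{Topologies on definable subgroups}

A \emph{tower} is a chain $G_0\supseteq G_1\supseteq\cdots$ of abelian groups,
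each with a completely metrizable group topology, such that the inclusions
$G_{m+1}\to G_m$ are continuous. For any descending chain we write
$G_\infty=\bigcap_mG_m$. The following construction is that
of~\cite[Lemma~3.5]{HPS}, with countably many bound variables.

\begin{lemma}\label{lem:topology}
Let $A$ be a complete module of density at most $\kappa$, where $\kappa$ is
infinite. Every $\sigma$-pp subgroup $G\leq A^n$ has a completely metrizable group
topology of density at most $\kappa$ for which the inclusion $G\to A^n$ is
continuous. For a descending sequence of $\sigma$-pp subgroups, these topologies
can be chosen to form a tower.
\end{lemma}

\begin{proof}
Let $G$ be defined by~\eqref{eq:spp}. The solutions of the equations $E_k$ form a
closed subgroup $S$ of $A^n\times A^\omega$, which is completely metrizable of
density at most $\kappa$. The projection $S\to A^n$ is continuous, with image $G$
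and closed kernel. Give $G$ the quotient topology and use
Fact~\ref{fact:complete}.

Given a descending sequence $G_m=\varphi_m(A)$, define $G_m$ by the formula
$\varphi_0\wedge\dots\wedge\varphi_m$, with disjoint bound variables, and let
$S_m$ be the corresponding solution group. Forgetting the bound variables of
$\varphi_{m+1}$ is a continuous homomorphism $S_{m+1}\to S_m$. It induces the
inclusion $G_{m+1}\to G_m$, which is therefore continuous.
\end{proof}

In particular, if $A$ is Polish, then $G$ is a Polish group and an analytic subset
of $A^n$. A subset of $G$ which is analytic in $A^n$ is also analytic in the
topology of $G$.

\begin{lemma}\label{lem:sum}
For every tower $(G_m)$ there are neighborhoods $W_m$ of $0$ in $G_m$ with the
following property. If $m_0<m_1<\cdots$ and $x_k\in W_{m_k}$, then $\sum_kx_k$
converges in $G_0$ to an element $x$ satisfying
\begin{equation}\label{eq:tail}
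x-\sum_{l<k}x_l\in G_{m_k}\qquad(k<\omega).
\end{equation}
Moreover, the map $2^\omega\to G_0$, $\eta\mapsto\sum_k\eta(k)x_k$, is continuous.
\end{lemma}

\begin{proof}
Choose a compatible complete invariant metric $d_j$ on each $G_j$, and put
\[
W_m=\{x\in G_m: d_j(x,0)<2^{-m}\text{ for all }j\leq m\}.
\]
The whole series converges in $G_0$. The series $\sum_{l\geq k}x_l$ converges in
$G_{m_k}$, and has the same sum in $G_0$ because the inclusion is continuous. This
gives~\eqref{eq:tail}. The series $\sum_k\eta(k)x_k$ converges uniformly in
$\eta$, which gives the last assertion.
\end{proof}

\subsection{Connected components}

A totally transcendental group has a least definable subgroup of finite index, its
connected component. The almost DCC yields an analogue for countable index.

\begin{lemma}\label{lem:component}
Let $A$ be a Polish module with the almost DCC. For each $\sigma$-pp subgroup
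$G\leq A^n$, there is a least $\sigma$-pp subgroup $G^\circ\leq G$ of countable
index in $G$. Moreover:
\begin{enumerate}[(1)]
\item if $H\leq A^n$ is a $\sigma$-pp subgroup and $[G:G\cap H]\leq\aleph_0$, then
$G^\circ\subseteq H^\circ$;
\item if $\pi$ is a coordinate projection, then
$(\pi G)^\circ\subseteq\pi(G^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^\circ$ be the intersection of all $\sigma$-pp subgroups of $A^n$ which are
contained in $G$ with countable index. By Fact~\ref{fact:baire}(1), each of them
is open, hence closed, in the Polish group $G$. As $G$ is second countable,
$G^\circ$ is the intersection of countably many of them, say $H_0,H_1,\ldots$.
Thus $G^\circ$ is a $\sigma$-pp subgroup. By the almost DCC it has countable index
in some $H_0\cap\dots\cap H_m$, and so in $G$.

For (1), the $\sigma$-pp subgroup $G\cap H^\circ$ has countable index in
$G\cap H$, hence in $G$, and therefore contains $G^\circ$. For (2),
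$\pi(G^\circ)$ is a $\sigma$-pp subgroup of countable index in $\pi G$.
\end{proof}

\subsection{Generic pure embeddings}

The theorems of Pettis and Mycielski are used in~\cite[\S3]{HPS} to count cosets
in pp-definable subgroups. We apply them to groups of homomorphisms, where they
produce direct summands. For modules we need only the case $h=1_A$ of the next
theorem; the general case serves for Theorem~\ref{thm:groups}.

\begin{theorem}\label{thm:generic}
Let $R$ be countable, let $A$ be a Polish module, and let $U\leq A$ be
$\Sigma$-algebraically compact and Polish unlimited. Put $M=M_{\Cl(U)}$. Let
$h\colon A\to E$ be a homomorphism such that $h|_U$ is a pure embedding and
$h^{-1}(\psi(E))$ is analytic for every pp-formula $\psi$. Then there is a
homomorphism $g\colon M^{(\cont)}\to A$ such that $hg$ is a split embedding.
\end{theorem}

\begin{proof}
We may assume $M\neq0$. Fix $k\geq1$ and put $N=M^k$. Since $N$ is countable,
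$\Hom(N,A)$ is a Polish group, being a closed subgroup of $A^N$. We claim that
$hf$ is a pure embedding for comeager many $f\in\Hom(N,A)$. There are countably
many tuples $\bfa$ from $N$ and countably many pp-formulae $\psi$. So it suffices
to show, whenever $\bfa\notin\psi(N)$, that
\[
Z=\{f\in\Hom(N,A): hf(\bfa)\in\psi(E)\}
\]
is meager. This is an analytic subgroup, so by Fact~\ref{fact:baire}(1) we need
only show that its index is uncountable.

Let $\varphi$ generate $\tp^+(N,\bfa)$ in $U$. The tuple $\bfa$ shows that the
pair $\varphi/(\varphi\wedge\psi)$ does not vanish on $N$. Hence it does not
vanish on $U$, and its index in $U$ is uncountable. By Fact~\ref{fact:sigma}(4),
for each $\bfb\in\varphi(U)$ there is $f_\bfb\colon N\to U\subseteq A$ with
$f_\bfb(\bfa)=\bfb$. As $h|_U$ is pure, $f_\bfb-f_{\bfb'}\in Z$ if and only if
$\bfb-\bfb'\in\psi(U)$. Thus $Z$ has uncountable index, which proves the claim.

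Put $Y=\Hom(M,A)$, so that $Y^k=\Hom(M^k,A)$. By the claim for $k=1$, the set
$\{0\}$ is meager in $Y$, so the group $Y$ has no isolated points. By Mycielski's
theorem there is a Cantor set $P\subseteq Y$ such that, for all $k$ and all
distinct $f_1,\ldots,f_k\in P$, the map $(hf_1,\ldots,hf_k)\colon M^k\to E$ is a
pure embedding. Let $g\colon M^{(P)}\to A$ be $f$ on the copy of $M$ indexed by
$f$. Every finite tuple from $M^{(P)}$ lies in a finite subsum, so $hg$ is a pure
embedding. It splits because $M^{(P)}$ is pure-injective.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $R$ be countable and let $A=B\oplus U$ be a Polish module, with $U$
$\Sigma$-algebraically compact and Polish unlimited. Put $M=M_{\Cl(U)}$. Then:
\begin{enumerate}[(1)]
\item $A\cong B\oplus M^{(\cont)}$;
\item if $|B|<\cont$, then $U\cong M^{(\cont)}$;
\item $M^\omega\cong M^{(\cont)}$.
\end{enumerate}
More generally, $N^\omega\cong(M_{\Cl(N)})^{(\cont)}$ for every countable
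$\Sigma$-algebraically compact $N$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:generic} with $h=1_A$, we can write
$A=A'\oplus\bigoplus_{\xi<\cont}M_\xi$ with each $M_\xi\cong M$. Since
$|U|\leq\cont$, \eqref{eq:absorb} gives
\[
A\cong A\oplus M^{(\cont)}=B\oplus U\oplus M^{(\cont)}\cong B\oplus M^{(\cont)}.
\]
If $|B|<\cont$, then $B\subseteq A''=A'\oplus\bigoplus_{\xi\in S}M_\xi$ for some
$S$ with $|S|<\cont$. Hence $U\cong A/B\cong(A''/B)\oplus M^{(\cont)}$, and so
$U\cong U\oplus M^{(\cont)}\cong M^{(\cont)}$.

Let $N$ be countable and $\Sigma$-algebraically compact. Then $N^\omega$ is Polish
in the product of the discrete topologies. Since pp-formulae commute with
products, $N^\omega$ is $\Sigma$-algebraically compact and Polish unlimited, with
$\Cl(N^\omega)=\Cl(N)$. Applying (2) to $0\oplus N^\omega$ gives the last
assertion, and (3) is the case $N=M$.
\end{proof}

\section{The DCC criterion}

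\subsection{A single descending chain}

The following argument is Chase's diagonal argument~\cite[Theorem~1.2]{Chase62}.
In place of elements of a product with late support we use elements close to zero,
as in Dudley's method~\cite{Dudley}. Closeness is measured in the topologies of
Lemma~\ref{lem:topology}.

\begin{proposition}\label{prop:chase}
Let $R$ be any ring, let $\kappa$ be infinite, and let $A=\bigoplus_{i\in I}A_i$
be a complete $R$-module of density at most $\kappa$. Let $\varphi_m(u)$, for
$m<\omega$, be pp-formulae such that $\varphi_{m+1}$ implies $\varphi_m$. Then
there are $m<\omega$ and $J\subseteq I$ with $|J|\leq\kappa$ such that
$\varphi_m(A_i)=\varphi_k(A_i)$ for all $k\geq m$ and $i\notin J$.
\end{proposition}

\begin{proof}
Make the groups $G_m=\varphi_m(A)$ into a tower by Lemma~\ref{lem:topology}, and
take $W_m$ from Lemma~\ref{lem:sum}. Let $p_i\colon A\to A$ be the projection onto
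$A_i$. It maps each $G_m$ into itself. We claim that there are $m$ and a finite
$F\subseteq I$ with
\begin{equation}\label{eq:chase}
p_i(W_m)\subseteq G_\infty\qquad(i\notin F).
\end{equation}
Suppose not, and put $m_0=0$. Given $m_k$, and $x_l$ and $i_l$ for $l<k$, let
$F_k$ be the finite set consisting of these $i_l$ and the supports of these $x_l$.
Choose $i_k\notin F_k$, $x_k\in W_{m_k}$ and $m_{k+1}>m_k$ with
$p_{i_k}(x_k)\notin G_{m_{k+1}}$. Let $x=\sum_kx_k$. By~\eqref{eq:tail},
\[
p_{i_k}(x)-p_{i_k}(x_k)=p_{i_k}\Bigl(x-\sum_{l\leq k}x_l\Bigr)\in G_{m_{k+1}}.
\]
Hence $p_{i_k}(x)\neq0$ for every $k$. The $i_k$ are distinct, so $x$ has infinite
support, a contradiction.

Fix $m$ and $F$ as in~\eqref{eq:chase}, and a dense set $D\subseteq G_m$ with
$|D|\leq\kappa$. Let $J$ be the union of $F$ and the supports of the members of
$D$. Since $G_m=D+W_m$, for $i\notin J$ we get
\[
\varphi_m(A_i)=p_i(G_m)=p_i(W_m)\subseteq G_\infty\cap A_i
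=\bigcap_k\varphi_k(A_i).\qedhere
\]
\end{proof}

\subsection{Arbitrary decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:dcc}]
Define the \emph{support} of a pp-pair to be the set of $i\in I$ such that the
pair does not vanish on $A_i$. There are at most $\kappa$ pp-pairs. Choose
$I_1\subseteq I$ of size at most $\kappa$ which contains every support of size at
most $\kappa$, and infinitely many members of every other support. Put
$I_2=I\setminus I_1$.

A pair whose support has size at most $\kappa$ vanishes on $U$, and so has the
same index in $B$ as in $A$. Any other pair has infinite index in $B$ and in $A$,
and index greater than $\kappa$ in $U$. By Fact~\ref{fact:elem}, $B$ is elementary
in $A$.

Let $\varphi_0(U)\supseteq\varphi_1(U)\supseteq\cdots$ be pp-definable subgroups
of $U$. Passing to conjunctions, assume that $\varphi_{k+1}$ implies $\varphi_k$.
Take $m$ and $J$ from Proposition~\ref{prop:chase}. For $k\geq m$ the support of
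$\varphi_m/\varphi_k$ lies in $J$, so has size at most $\kappa$. Hence
$\varphi_m(U)=\varphi_k(U)$. By Fact~\ref{fact:sigma}(1), $U$ is
$\Sigma$-algebraically compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Theorem~\ref{thm:dcc} with $\kappa=\aleph_0$ gives (1), with $U$ Polish unlimited.
Parts (1) and (3) of Corollary~\ref{cor:normal} give (2). Suppose that
$|A_i|<\cont$ for all $i$. Then $|B|<\cont$, because $\cont$ has uncountable
cofinality. So $U\cong(M_\cC)^{(\cont)}\cong(M_\cC)^\omega$ by
Corollary~\ref{cor:normal}. It follows that a pp-pair vanishes on $U$ if and only
if its index in $A$ is less than $\cont$. Thus $A$ determines $\cC$.
\end{proof}

\begin{remark}\label{rem:recover}
If the $A_i$ are countable, then $B$ is a countable elementary submodule, and the
pp-pairs vanishing on $U$ are exactly those of countable index in $A$. In the
language of~\cite{HPS}, $B$ is a bin and $\cC$ is the closed set of the Polish
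unlimited theory of $A$. This is the substantial direction
of~\cite[Theorem~1.3]{HPS}. The other direction is the observation that
$B\oplus(M_\cC)^\omega$ has a Polish product topology.
\end{remark}

\section{The main theorem}

Throughout this section $R$ is countable, except in Example~\ref{ex:ring}. We
first show that the almost DCC produces a decomposition, and then that its failure
produces $(*)$.

\subsection{Splitting off a countable submodule}

We will choose a countable pure submodule $B$ and lift $A/B$ back to $A$ one
element at a time. An arbitrary partial lift need not extend. We show that a
partial lift lying in the appropriate connected component always does, by an
argument of Mittag-Leffler type.

\begin{theorem}\label{thm:split}
If a Polish module $A$ has the almost DCC, then $A=B\oplus U$, where $B$ is
countable and $U$ is $\Sigma$-algebraically compact and Polish unlimited.
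\end{theorem}

\begin{proof}
\emph{Step 1: the choice of $B$.} Expand the module $A$ by a predicate for
$\varphi(A)^\circ$, for each pp-formula $\varphi$. The language remains countable,
and each $\varphi(A)/\varphi(A)^\circ$ is countable. By the L\"owenheim--Skolem
theorem, the expansion has a countable elementary substructure $B$ containing the
coordinates of representatives of all cosets in all these quotients. Then $B$ is a
pure submodule, and for every pp-formula $\varphi$ in $n$ variables:
\begin{enumerate}[(a)]
\item $\varphi(A)\subseteq B^n+\varphi(A)^\circ$;
\item if $\bfb\in B^{n-1}$ and $(\bfb,a)\in\varphi(A)^\circ$ for some $a\in A$,
then $(\bfb,b)\in\varphi(A)^\circ$ for some $b\in B$.
\end{enumerate}
Let $q\colon A\to Q=A/B$ be the quotient map. By purity and (a),
\begin{equation}\label{eq:onto}
q(\varphi(A)^\circ)=\varphi(Q).
\end{equation}
For pp-formulae $\varphi$ and $\psi$ in $n$ variables we claim that
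\begin{equation}\label{eq:three}
\varphi(Q)\subseteq\psi(Q)
\iff[\varphi(A):\varphi(A)\cap\psi(A)]\leq\aleph_0
\iff\varphi(A)^\circ\subseteq\psi(A)^\circ.
\end{equation}
The first condition gives $\varphi(A)\subseteq\psi(A)+B^n$, and hence the second.
The second implies the third by Lemma~\ref{lem:component}(1). The third implies
the first by~\eqref{eq:onto}.

\smallskip\noindent
\emph{Step 2: the structure of $Q$.} Let $\varphi_m(Q)$ be a descending chain of
pp-definable subgroups, where we may assume that $\varphi_{m+1}$ implies
$\varphi_m$. By the almost DCC there is $m$ such that
$[\varphi_m(A):\varphi_k(A)]\leq\aleph_0$ for all $k\geq m$. By~\eqref{eq:three},
$\varphi_m(Q)=\varphi_k(Q)$ for these $k$. So $Q$ is $\Sigma$-algebraically
compact.

If a pp-pair $\varphi/\psi$ has countable index in $Q$, then countably many cosets
of $\psi(A)+B^n$ cover $\varphi(A)$. The pair then has countable index in $A$, and
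vanishes on $Q$ by~\eqref{eq:three}. So $Q$ is Polish unlimited.

\smallskip\noindent
\emph{Step 3: lifting countable submodules.} Let $V=\{v_1,v_2,\ldots\}$ be a
countable submodule of $Q$, with repetitions allowed. We construct a homomorphism
$s\colon V\to A$ such that $qs$ is the inclusion. Put $\bfv_n=(v_1,\ldots,v_n)$,
and let $\varphi_n$ generate $\tp^+(Q,\bfv_n)$ in $Q$. We choose $a_n\in A$
recursively so that $\bfa_n=(a_1,\ldots,a_n)$ satisfies
\begin{equation}\label{eq:lift}
q(\bfa_n)=\bfv_n\qquad\text{and}\qquad\bfa_n\in\varphi_n(A)^\circ.
\end{equation}
For $n=1$ use~\eqref{eq:onto}. Suppose that $\bfa_n$ is given. Let
$\pi\colon A^{n+1}\to A^n$ forget the last coordinate, and let
$\theta=\exists u_{n+1}\,\varphi_{n+1}$. Since $\bfv_n\in\theta(Q)$, we have
$\varphi_n(Q)\subseteq\theta(Q)$. By~\eqref{eq:three} and
Lemma~\ref{lem:component}(2),
\[
\bfa_n\in\varphi_n(A)^\circ\subseteq\theta(A)^\circ
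\subseteq\pi\bigl(\varphi_{n+1}(A)^\circ\bigr).
\]
By~\eqref{eq:onto}, choose $(\bfc,c)\in\varphi_{n+1}(A)^\circ$ with
$q(\bfc,c)=\bfv_{n+1}$. Then $\bfa_n-\bfc$ lies both in $B^n$ and in
$\pi(\varphi_{n+1}(A)^\circ)$. By (b) there is $b\in B$ with
$(\bfa_n-\bfc,b)\in\varphi_{n+1}(A)^\circ$. Put $a_{n+1}=c+b$. Then
$\bfa_{n+1}=(\bfc,c)+(\bfa_n-\bfc,b)$ satisfies~\eqref{eq:lift}.

If $\bfv_n$ satisfies a homogeneous linear equation $\psi$, then
$\varphi_n(Q)\subseteq\psi(Q)$, so $\bfa_n\in\psi(A)^\circ\subseteq\psi(A)$
by~\eqref{eq:three}. Apply this to the equations $u_i=u_j$, $u_i+u_j=u_k$ and
$ru_i=u_j$. It follows that $s(v_n)=a_n$ is a well-defined homomorphism, as
required.

\smallskip\noindent
\emph{Step 4: the splitting.} By Step 2 and Fact~\ref{fact:sigma}(2),(3), $Q$ is a
direct sum of countable modules. Lifting each summand by Step 3 gives a section of
$q$. Hence $A=B\oplus U$ with $U\cong Q$.
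\end{proof}

\subsection{A Cantor set of definable cosets}

We next use all the subsums of one convergent series. This device comes from the
proof of the DCC criterion in~\cite[\S4]{HPS}. There the terms are taken from a
given decomposition, whereas here they come from the tower.

\begin{theorem}\label{thm:cantor}
If a Polish module $A$ does not have the almost DCC, then $(*)$ holds.
\end{theorem}

\begin{proof}
Let $n\geq1$ be least such that some descending chain $(G_m)$ of $\sigma$-pp
subgroups of $A^n$ has $[G_m:G_\infty]>\aleph_0$ for all $m$. Let
$\rho\colon A^n\to A$ be the last coordinate and put $K_m=G_m\cap\ker\rho$. If
$n=1$ these groups are zero. Otherwise they can be viewed as $\sigma$-pp subgroups
of $A^{n-1}$. By the minimality of $n$, after deleting finitely many terms we may
assume that $K_0/K_\infty$ is countable. Put $H=\rho(G_\infty)$, a $\sigma$-pp
subgroup of $A$. The homomorphism
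\begin{equation}\label{eq:rho}
G_0/G_\infty\longrightarrow A/H
\end{equation}
induced by $\rho$ has kernel $(K_0+G_\infty)/G_\infty\cong K_0/K_\infty$, which is
countable.

Make $(G_m)$ a tower of Polish groups and take $W_m$ from Lemma~\ref{lem:sum}. No
$W_m$ is contained in $G_\infty$, since countably many translates of $W_m$ cover
$G_m$. So we can choose $m_0<m_1<\cdots$ and
$\bfa_k\in W_{m_k}\setminus G_{m_{k+1}}$. Let $D$ be the countable submodule
generated by the coordinates of all the $\bfa_k$. For $\eta\in2^\omega$ put
\[
\bfx_\eta=\sum_{l<\omega}\eta(l)\bfa_l,\qquad
\bfs_{\eta,k}=\sum_{l<k}\eta(l)\bfa_l\in D^n,\qquad
y_\eta=\rho(\bfx_\eta).
\]
By~\eqref{eq:tail}, $\bfx_\eta+G_{m_k}=\bfs_{\eta,k}+G_{m_k}$ for every $k$.
Therefore
\[
\bfx_\eta+G_\infty=\bigcap_k(\bfs_{\eta,k}+G_{m_k})
\]
is $\sigma$-pp-definable over $D$, and so is its projection $y_\eta+H$.

If $\eta$ and $\nu$ first differ at $k$, then
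$\bfx_\eta-\bfx_\nu\equiv\pm\bfa_k\not\equiv0$ modulo $G_{m_{k+1}}$. Thus the
$\bfx_\eta$ are pairwise incongruent modulo $G_\infty$. Since~\eqref{eq:rho} has
countable kernel, the equivalence relation $y_\eta-y_\nu\in H$ on $2^\omega$ has
countable classes. It is analytic, because $H$ is analytic and
$\eta\mapsto y_\eta$ is continuous. By Fact~\ref{fact:baire}(2),(3), there is a
Cantor set $P\subseteq2^\omega$ of pairwise inequivalent points. Its continuous
injective image $X=\{y_\eta:\eta\in P\}$ is as required.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Corollary~\ref{cor:normal} we may write $A=B\oplus N^{(\cont)}$
with $B$ and $N$ countable, which gives (2). A countable set $D$ lies in
$B\oplus N^{(S)}$ for some countable $S\subseteq\cont$. Fix a countably infinite
$S'\subseteq\cont\setminus S$. By permuting the copies of $N$ indexed outside $S$,
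any element of $A$ can be moved into the countable module
$B\oplus N^{(S\cup S')}$. This gives (6). Clearly (2) implies (3) and (4). Also
(4) implies (5), since solutions can be projected onto a direct summand.

We now show that each of (3), (5) and (6) is incompatible with $(*)$. Let $D$, $H$
and $X$ witness $(*)$. An $\aleph_1$-pure submodule containing $D$ meets each
coset $x+H$ with $x\in X$, and so has size $\cont$. Thus (5) fails. An
endomorphism of $A$ fixing $D$ pointwise maps each of these cosets into itself. So
the points of $X$ lie in distinct orbits, and (6) fails. For the same reason, the
image of such an endomorphism has size $\cont$. Suppose that (3) holds, and take
\[
A\xrightarrow{\ j\ }\bigoplus_iN_i\xrightarrow{\ p\ }A,
\qquad pj=1_A,\qquad|N_i|<\cont.
\]
Let $e$ be the projection onto a sum of countably many $N_i$ which contains
$j(D)$. Then $pej$ fixes $D$ pointwise. Its image has size less than $\cont$,
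because $\cont$ has uncountable cofinality. This is a contradiction.

If $(*)$ fails, then (7) holds by Theorem~\ref{thm:cantor}. Finally, (7) implies
(1) by Theorem~\ref{thm:split} and Corollary~\ref{cor:normal}. Hence each of
(1)--(7) is equivalent to the failure of $(*)$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}\label{ex:ulm}
We construct a Polish abelian group which is pure in a direct sum of countable
groups and has no Kaplansky decomposition. Let $\widehat\Z$ be the profinite
completion of $\Z$. Form $A$ by adjoining to $\widehat\Z$ elements $h_n$, for
$n\geq1$, subject to $nh_n=1$. Then $\widehat\Z\leq A$, and
$T=A/\widehat\Z\cong\bigoplus_n\Z/n\Z$ is countable. Declaring $\widehat\Z$ open
makes $A$ Polish.

Since $\widehat\Z=n\widehat\Z+\Z\subseteq nA$ and $\bigcap_nnT=0$, we have
$\bigcap_nnA=\widehat\Z$. So the groups $m!\,\widehat\Z$ are uncountable
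$\sigma$-pp subgroups with intersection $0$. Thus (7) fails in
Theorem~\ref{thm:main}, and with it (2).

The natural map $A\to T\oplus(\Q\otimes A)\cong T\oplus\Q^\omega$ is injective, as
$\widehat\Z$ is torsion-free. It is pure, because an element whose image in $T$ is
divisible by $n$ lies in $nA+\widehat\Z=nA$. The target has the almost DCC. By
purity, $A$ satisfies the almost DCC for chains defined by ordinary pp-formulae.
\end{example}

\begin{example}
The group $\Z\oplus\Z(p^\infty)^\omega$ is Polish. It is the direct sum of
$A_0=\Z\oplus\Q^{(\cont)}$ and $\cont$ copies of $\Z(p^\infty)$. For this
decomposition, a $\Sigma$-algebraically compact subsum $U$ must omit $A_0$. If it
omits only countably many summands, it is an unbounded torsion group, and so is
not of the form $M^\omega$. Hence Theorem~\ref{thm:arbitrary}(3) can fail when a
single summand has size $\cont$.
\end{example}

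\begin{example}\label{ex:ring}
Let $R=\mathbb C[t]$ act on the Polish group $A=\mathbb C^\omega$, with $t$ the
left shift. Each $t-\lambda$ is surjective with one-dimensional kernel. So $A$ is
a divisible $R$-module, and is the direct sum of one Pr\"ufer module $E_\lambda$
for each $\lambda\in\mathbb C$ and of copies of $\mathbb C(t)$. If $B$ is a sum of
countably many of these summands, then some $t-\lambda$ is injective on $B$. For
any module $M$, the kernel of this $t-\lambda$ on $B\oplus M^\omega$ is zero or
infinite-dimensional. Hence $A\not\cong B\oplus M^\omega$.
\end{example}

\section{Applications to rings, modules and groups}

\subsection{Existence of uncountable decompositions}

A module is \emph{endofinite} if it has finite length over its endomorphism ring.
If $R$ is countable and $U\neq0$ is $\Sigma$-algebraically compact, then $\Cl(U)$
has an endofinite member~\cite[Lemma~2.13]{HPS}. The first part of the next
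corollary is a version of~\cite[Theorem~1.6]{HPS} for an individual module and for
summands of any size.

\begin{corollary}
Let $A$ be a Polish module over a countable ring.
\begin{enumerate}[(1)]
\item $A$ is a direct sum of uncountably many nonzero modules if and only if it
has a direct summand $V^{(\cont)}$ with $V\neq0$ indecomposable and endofinite.
\item In any decomposition of $A$ into indecomposable modules, only countably many
isomorphism types occur, and all but countably many summands are countable.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:arbitrary} to the given decomposition. If uncountably many
summands are nonzero, then $U\neq0$, so $\cC$ has an endofinite member $V$. Then
$V^{(\cont)}$ is a summand of $B\oplus(M_\cC)^{(\cont)}\cong A$. The converse in
(1) is clear. In (2), every $A_i$ with $i\in I_2$ belongs to $\cC$, and
Fact~\ref{fact:sigma}(3) applies.
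\end{proof}

\subsection{Free modules over Polish rings}

Write $J$ for the Jacobson radical of $R$.

\begin{fact}\label{fact:rings}
Let $R$ be any ring.
\begin{enumerate}[(1)]
\item If ${}_RR$ is $\Sigma$-algebraically compact, then $R/J$ is semisimple
artinian and $J$ is nilpotent. In particular $R$ is left perfect
\cite[Theorem~14.23]{Prest1}.
\item $R$ is right coherent if and only if the right ideal $\varphi({}_RR)$ is
finitely generated for every pp-formula $\varphi(u)$
\cite[Theorem~14.16]{Prest1}.
\item If $R$ is left perfect and right coherent, then products of projective
modules are projective \cite[Theorem~3.3]{Chase60}.
\item If $R$ is left perfect, then $R/J$ is semisimple artinian, and a projective
module $P$ is determined up to isomorphism by $P/JP$, of which it is the
projective cover \cite{Bass}.
\end{enumerate}
\end{fact}

The proof of coherence in~\cite{HPS} writes a right ideal as a countable union of
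finitely generated ones. For uncountable rings we use category to bound the number
of terms in a sum, as in~\cite[Proposition~2.1]{FS}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(1)$\Rightarrow$(2). Let $A=R^{(I)}$ with $I$ uncountable.
Proposition~\ref{prop:chase} places no bound on $|R|$. With $\kappa=\aleph_0$, it
shows that each descending chain of pp-formulae stabilizes on some copy of
${}_RR$. So ${}_RR$ is $\Sigma$-algebraically compact, and
Fact~\ref{fact:rings}(1) applies.

Fix a pp-formula $\varphi(u)$. The right ideal $L=\varphi({}_RR)$ is analytic in
$R$. The Polish group $\varphi(A)=L^{(I)}$ is the union of the analytic sets
\[
Z_n=\{r_1a_1+\dots+r_na_n: r_j\in L,\ a_j\in A\}.
\]
Some $Z_n$ is nonmeager in $\varphi(A)$, and $Z_n-Z_n\subseteq Z_{2n}$. By Pettis'
theorem, $\varphi(A)=D+Z_{2n}$ for a countable set $D$. Given
$l_1,\ldots,l_k\in L$, choose distinct basis vectors $e_1,\ldots,e_k$ outside the
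supports of the members of $D$, and write
\[
\sum_{i=1}^kl_ie_i=d+\sum_{j=1}^{2n}r_ja_j
\qquad(d\in D,\ r_j\in L,\ a_j\in A).
\]
Comparing coefficients of $e_i$ gives $l_i\in\sum_jr_jR\subseteq L$. Hence every
finitely generated submodule of the right $R/J$-module $L/LJ$ has length at most
$2n$ times the length of $R/J$. So $L/LJ$ is finitely generated. As $J$ is
nilpotent, $L$ is finitely generated. By Fact~\ref{fact:rings}(2), $R$ is right
coherent.

(2)$\Rightarrow$(3). We count multiplicities, as in O'Neill's
criterion~\cite{ONeill}. The module $P=R^\omega$ is projective. The semisimple
module $P/JP$ has size at most $\cont$ and maps onto $S^\omega$ for each simple
module $S$. Take an almost disjoint family of $\cont$ infinite subsets of
$\omega$. The diagonal copies of $S$ supported on these sets are independent in
$S^\omega$. So every simple module has multiplicity exactly $\cont$ in $P/JP$. The
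same holds for $R^{(\cont)}/JR^{(\cont)}$, and Fact~\ref{fact:rings}(4) gives
$P\cong R^{(\cont)}$.

(3)$\Rightarrow$(1). Use the product topology on $R^\omega$.
\end{proof}

\subsection{Direct factors of Polish groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(1) Let $U\cong V^{(\lambda)}$ be a direct factor of the Polish group $G$. As a
$\Z$-module, $U$ is $\Sigma$-algebraically compact and Polish unlimited, and
$V\in\Cl(U)$. The center $A$ of $G$ is closed, hence Polish, and it contains $U$.
Let $h\colon A\to E=G/[G,G]$ be the natural map. The projection $G\to U$ factors
through $E$, so $h|_U$ is a split embedding.

The commutator subgroup $[G,G]$ is analytic. For a pp-formula $\psi$, the
condition $h(\bfa)\in\psi(E)$ says that, for some finite tuple $\mathbf g$ from
$G$, finitely many fixed words in $\bfa$ and $\mathbf g$ lie in $[G,G]$. This is
an analytic condition on $\bfa$. Put $M=M_{\Cl(U)}$. Theorem~\ref{thm:generic}
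gives $g\colon M^{(\cont)}\to A$ and $r\colon E\to M^{(\cont)}$ with $rhg=1$. So
$G$ retracts onto the central subgroup $g(M^{(\cont)})\cong M^{(\cont)}$, which is
therefore a direct factor. It has $V^{(\cont)}$ as a direct summand.

\smallskip\noindent
(2) Put $W=\mathbb F_p^\omega$ and $C=\mathbb F_p^{\omega\times\omega}$. For
$x,y\in W$ let $x\otimes y\in C$ be the matrix $(x_iy_j)$. The set
$G=W\times W\times C$ is a compact metrizable group under
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+x\otimes y').
\]
The subgroup $C$ is central, and the commutator of the two displayed elements is
$x\otimes y'-x'\otimes y\in C$. Let $F\leq C$ be the span of all $x\otimes y$,
that is, the space of matrices of finite rank. Choose a vector space complement
$G_2$ of $F$ in $C$. Then $G=G_1\times G_2$, where $G_1$ is the subgroup
$W\times W\times F$.

By the commutator formula, $F$ is both the center and the commutator subgroup of
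$G_1$. An abelian direct factor is central and meets the commutator subgroup
trivially. So $G_1$ has no nontrivial one.

Suppose that $G_1$ has a Polish group topology. Its center $F$ is then a Polish
group. It is the union of the analytic sets $Z_n$ of products of $n$ commutators,
and the members of $Z_n$ have rank at most $2n$. Some $Z_n$ is nonmeager in $F$.
By Pettis' theorem there is a countable $D\subseteq F$ such that each member of
$F$ differs from a member of $D$ by a matrix of rank at most $4n$. The columns of
the matrices in $D$ span a countable subspace $W_0\leq W$. Thus the columns of any
member of $F$ span a space of dimension at most $4n$ modulo $W_0$. But $W/W_0$ is
infinite-dimensional. A matrix with $4n+1$ columns independent modulo $W_0$, and
all other columns zero, lies in $F$ and gives a contradiction.
\end{proof}

\end{document}
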